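\documentclass[oneside,12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\def\le{\leqslant}\def\ge{\geqslant}
\def\FF{{\mathbb F}}\def\ZZ{{\mathbb Z}}\def\QQ{{\mathbb Q}}
\def\calD{{\mathcal D}}\def\calN{{\mathcal N}}\def\calT{{\mathcal T}}
\def\Aut{{\rm Aut}}\def\Hom{{\rm Hom}}\def\Ext{{\rm Ext}}\def\End{{\rm End}}
\def\Ga{\Gamma}\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Counting coverings of regular dessins]{Counting Coverings of Regular Dessins and Hurwitz Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
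The smooth coverings of prime-power degree of a regular dessin are enumerated asymptotically.
For every hyperbolic type $(m_1,m_2,m_3)$ and every prime $p$, the number of coverings with $p^n$ sheets is shown to be $p^{\mu n^2/2+o(n^2)}$, where $\mu=1-\sum 1/m_j$.
It follows that there are $p^{n^2/84+o(n^2)}$ Hurwitz surfaces of genus $2p^n+1$.
For odd $p$, almost all of these dessins and surfaces are chiral.
The formula extends to all cocompact Fuchsian groups.
Its proof rests on a theorem, valid for every finitely generated group, which bounds the number of normal subgroups in terms of the number of linear representations.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it dessin} we mean a bicoloured graph drawn on a closed oriented surface so that all complementary regions are discs.
It is {\it regular} if its colour- and orientation-preserving automorphisms permute the edges transitively.
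A regular dessin is then the same thing as a finite group $G$ with a generating pair $(x,y)$, taken up to isomorphism, and is written $\calD(G,x,y)$; see \cite{CFLZ,JW}.
Its {\it type} is $(m_1,m_2,m_3)=(|x|,|y|,|xy|)$, and its surface has Euler characteristic $-\mu|G|$, where
\[\mu=1-\frac1{m_1}-\frac1{m_2}-\frac1{m_3}.\]
The type is {\it hyperbolic} if $\mu>0$.
The least positive value $\mu=1/42$ belongs to the type $(2,3,7)$.
Regular dessins of this type correspond bijectively to {\it Hurwitz surfaces}, the compact Riemann surfaces of genus $g\ge2$ with $84(g-1)$ automorphisms.

For $P\lhd G$, the dessin $\calD(G,x,y)$ is a $|P|$-{\it sheeted covering} of $\calD(G/P,xP,yP)$ with {\it covering group} $P$.
The covering is {\it smooth} if both dessins have the same type.
Chen, Fan, Li and Zhu \cite{CFLZ} propose to understand regular dessins by first finding basic ones and then determining their smooth coverings, and they construct several infinite families of such coverings.
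The coverings of a hyperbolic dessin are far too numerous to be listed, which leads to the following form of the second step.

\begin{problem}\label{prob}
How many smooth coverings with a given number of sheets does a regular dessin have?
How many regular dessins of a given type lie on a given surface?
\end{problem}

\subsection{Coverings of a regular dessin}\

Macbeath \cite{Macbeath} obtained infinitely many Hurwitz surfaces as abelian coverings of Klein's quartic, and such coverings were studied further by Cohen \cite{Cohen}.
Larsen \cite{Larsen} showed that the genera of Hurwitz surfaces are about as sparse as the cubes.
Nevertheless the surfaces themselves are abundant.
Building on work of Mann \cite{Mann} and Lubotzky \cite{Lubotzky}, Schlage-Puchta and Wolfart \cite{SW} showed that the number of surfaces of genus at most $g$ carrying a regular dessin has growth type $g^{\log g}$.
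Barnea and Schlage-Puchta \cite{BS} proved that the normal subgroups of any cocompact Fuchsian group have the same growth type.
These results determine the logarithm of the count only up to an unspecified constant factor.

Our first theorem finds the constant for coverings of prime-power degree.
There is no condition on the hyperbolic type or on the prime; in particular, $p$ may divide $m_1m_2m_3$.

\begin{theorem}\label{thm:dessins}
Let $\calD$ be a regular dessin of hyperbolic type $(m_1,m_2,m_3)$ and Euler characteristic $\chi$, and let $p$ be a prime.
As $n\to\infty$, each of the following numbers equals
\[p^{\mu n^2/2+o(n^2)}:\]
\begin{enumerate}[{\rm(i)}]
\item the number of smooth $p^n$-sheeted coverings of $\calD$;
\item the number of all regular dessins of type $(m_1,m_2,m_3)$ on the surface of Euler characteristic $p^n\chi$.
\end{enumerate}
\end{theorem}

Taking for $\calD$ the dessin on Klein's quartic, for which $\chi=-4$, we obtain the following count.

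\begin{corollary}\label{cor:Hurwitz}
For each prime $p$, there are $p^{n^2/84+o(n^2)}$ Hurwitz surfaces of genus $2p^n+1$.
\end{corollary}

When the primes are combined, the prime $2$ gives the main term.

\begin{corollary}\label{cor:nilpotent}
A regular dessin of hyperbolic type has $X^{(\mu/2+o(1))\log_2X}$ smooth coverings with a nilpotent covering group of order at most $X$.
In particular, there are at least $g^{(1/84-o(1))\log_2g}$ Hurwitz surfaces of genus at most $g$.
\end{corollary}

We expect the last bound to be sharp, but we have not proved this: our upper bound does not cover automorphism groups with chief factors of unbounded order.

\subsection{Chirality}\

The dessin $\calD(G,x,y)$ is {\it reflexible} if it is isomorphic to its mirror image $\calD(G,x^{-1},y^{-1})$, and {\it chiral} otherwise.
Conder \cite{Conder} has singled out the relative frequency of the two kinds as a central question on regular maps.
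Chen and Tang \cite{CT} study it for symmetric and alternating automorphism groups.
Here we fix the type and the surface, and let the group vary.

\begin{theorem}\label{thm:chiral}
In the situation of Theorem~$\ref{thm:dessins}$, let $p$ be odd.
\begin{enumerate}[{\rm(1)}]
\item In each of the families {\rm(i)} and {\rm(ii)}, the proportion of reflexible dessins is at most $p^{-\delta n^2}$ for large $n$, where $\delta>0$ depends only on the type.
\item If $\calD$ is reflexible and $p\nmid m_1m_2m_3$, then each family contains $p^{\mu n^2/4+o(n^2)}$ reflexible dessins.
\end{enumerate}
\end{theorem}

Thus, for odd $p$, almost no Hurwitz surface of genus $2p^n+1$ is isomorphic to its complex conjugate.
We do not know whether part (1) holds for $p=2$ and all types.

\subsection{Coverings of groups and surfaces}\

Let $\Ga$ be a finitely generated group, $K$ a normal subgroup of finite index, and $p$ a prime.
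Put
\[s_n(\Ga,K)=|\{N\lhd\Ga \mid N\le K,\ |K:N|=p^n\}|.\]
A cocompact Fuchsian group has a presentation
\begin{equation}\label{eq:pres}
\Ga=\Big\langle x_1,\dots,x_r,y_1,z_1,\dots,y_\gamma,z_\gamma\ \Big|\ x_j^{m_j}=1,\ \prod_jx_j\prod_i[y_i,z_i]=1\Big\rangle
\end{equation}
with $\mu(\Ga)=2\gamma-2+\sum_j(1-1/m_j)>0$.
Theorem~\ref{thm:dessins} comes from the triangle groups in the next result.

\begin{theorem}\label{thm:Fuchsian}
Let $\Ga$ be a cocompact Fuchsian group.
Then $s_n(\Ga,K)\le p^{\mu(\Ga)n^2/2+o(n^2)}$, with equality if $K$ is torsion-free.
\end{theorem}

For example, a closed orientable surface of genus $\gamma\ge2$ has $p^{(\gamma-1)n^2+o(n^2)}$ connected unramified regular coverings of degree $p^n$.
The theorem is a counterpart for normal subgroups of the result of Liebeck and Shalev \cite{LS} that $\Ga$ has $(n!)^{\mu(\Ga)+o(1)}$ subgroups of index $n$.

The upper bound follows from a general principle, by which nonabelian covering groups may be replaced by modules.

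\begin{theorem}\label{thm:linear}
Let $\Ga$ be any finitely generated group, and let $\lambda\ge0$ and $k\ge1$.
Suppose that, for all large $a$, there are at most $p^{\lambda a^2}$ isomorphism types of $a$-dimensional $\FF_p\Ga$-modules which have at most $a/k$ generators and on which $K$ acts as a $p$-group.
Then $s_n(\Ga,K)\le p^{\lambda n^2+o(n^2)}$.
\end{theorem}

{\noindent\bf Remarks on the proofs:}
\begin{enumerate}[(a)]
\item Counting normal subgroups one factor at a time goes back to \cite{Mann,Lubotzky}; see also Jaikin-Zapirain \cite{JZ} for free pro-$p$ groups.
In our setting the number of choices at a step depends on the earlier choices, and we do not bound it by its maximum.
Instead we attach to each normal subgroup a weighted count of its homomorphisms to modules, and show by H\"older's inequality that the total weight hardly grows along a suitable series.
\item The factor $1/2$ in the module count is a finite-field form of the fact that varieties of nilpotent representations are Lagrangian; compare Lusztig \cite{Lusztig}.
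We derive it from Weil's parabolic cohomology \cite{Weil} and elementary estimates for Hall numbers \cite{Macdonald}.
\item As in \cite{Mann,BS}, the lower bound uses a large elementary abelian section lying below a small quotient.
We obtain the section from a finite version of P.~Hall's centre-by-metabelian groups \cite{Hall}.
\end{enumerate}

The paper has five further sections.
Section~\ref{sec:prelim} collects elementary facts, and Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}.
Modules for Fuchsian groups are counted in Section~\ref{sec:modules}.
Smooth coverings are constructed in Section~\ref{sec:construct}, where the enumeration is completed.
Section~\ref{sec:chiral} treats reflexible dessins.

\section{Normal subgroups and modules}\label{sec:prelim}

Fix a prime $p$, a group $\Ga$ with $d$ generators, and a normal subgroup $K$ of finite index $h$.
Then $K$ has at most $dh$ generators.
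Logarithms without a subscript are to base $p$.
Let $\calN$ be the set of $N\lhd\Ga$ such that $N\le K$ and $K/N$ is a finite $p$-group, and write $j(N)=\log|K:N|$.
The set $\calN$ contains the subgroups
\[K^{(0)}=K,\qquad K^{(i+1)}=[K^{(i)},K^{(i)}](K^{(i)})^p.\]

A {\it module} will mean a finite $\FF_p\Ga$-module on which $K$ acts as a $p$-group.
Its composition factors are centralised by $K$, and so have dimension at most $h$.
We write $\Hom_\Ga(N,A)$ for the group of equivariant homomorphisms $N\to A$, where $\Ga$ acts on $N$ by conjugation, and $\Ext_\Ga$ for $\Ext^1_{\FF_p\Ga}$.
For each $\xi\in\Ext_\Ga(B,A)$ we fix an exact sequence $0\to A\to A_\xi\to B\to0$ representing it.

A finite $p$-group with a $\Ga$-action has {\it depth at most $c$} if it has a $\Ga$-invariant central series of length $c$ whose factors are elementary abelian and centralised by $K$.

\begin{lemma}\label{lem:depth}
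The subgroup $K^{(c)}$ centralises every group $E$ of depth at most $c$.
\end{lemma}
\begin{proof}
Let $Z$ be the last nontrivial term of the series.
By induction $K^{(c-1)}$ centralises $E/Z$, and it centralises $Z$.
So it acts on $E$ through the elementary abelian $p$-group $\Hom(E/Z,Z)$.
\end{proof}

We need some crude estimates.
Put $C_0=(d+1)h$.

\begin{lemma}\label{lem:crude}
Let $N'\le N$ be members of $\calN$.
Let $A$ be a finite abelian $p$-group of rank $v$ with a $\Ga$-action which is trivial on $N$.
\begin{enumerate}[{\rm(1)}]
\item If $N/N'$ is abelian of rank $u$, and $N/N'$ or $A$ is elementary abelian, then
$|\Hom_\Ga(N',A)|\le p^{(d+1)u^2v}|\Hom_\Ga(N,A)|$.
\item In general, $|\Hom_\Ga(N',A)|\le p^{C_0v\,j(N')}|\Hom_\Ga(N,A)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Put $B=N/N'$.
The obstruction to extending $\psi\in\Hom_\Ga(N',A)$ to a group homomorphism $\tilde\psi:N\to A$ lies in $H^2(B,A)$, which has order
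$|\Ext_\ZZ^1(B,A)|\,|\Hom(\wedge^2B,A)|\le p^{u^2v}$.
If it vanishes, then $g\mapsto g\tilde\psi-\tilde\psi$ defines a class in $H^1(\Ga,\Hom(B,A))$, a group of order at most $p^{duv}$.
If this class vanishes too, then $\tilde\psi$ can be chosen equivariant.
Both obstructions are additive in $\psi$, and (1) follows.

(2). Apply (1) to the factors of a $\Ga$-chief series of $N/N'$.
They are elementary abelian of rank at most $h$.
\end{proof}

Applying part (2) to $K$ and to the composition factors of a module $A$, we get
\begin{equation}\label{eq:crude}
|\Hom_\Ga(N,A)|\le p^{C_0(j(N)+1)\dim A}\qquad(N\in\calN).
\end{equation}
There are at most $h$ simple modules.
Choosing a chief series step by step, we deduce that
\begin{equation}\label{eq:uniform}
s_n(\Ga,K)\le (h+1)^np^{C_0n^2}\le p^{(C_0+h)n^2}.
\end{equation}

\begin{definition}\label{def:tower}
A {\it tower} with {\it layers} $B_1,\dots,B_\ell$ is a sequence of classes $\xi_i\in\Ext_\Ga(B_i,A_{i-1})$, where $A_0=0$ and $A_i=(A_{i-1})_{\xi_i}$.
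The {\it module} of the tower is $A_\ell$, and its {\it dimension} is $\dim A_\ell$.
\end{definition}

Every module having a series with factors $B_1,\dots,B_\ell$ is isomorphic to the module of such a tower.

\begin{lemma}\label{lem:tower}
Suppose that $B_1,\dots,B_\ell$ have generating sets of total size $w$.
Then at most $|A|^w$ towers with these layers have their module isomorphic to a given module $A$.
\end{lemma}
\begin{proof}
For each $(\xi_1,\dots,\xi_i)$, fix preimages in $A_i$ of the generators of $B_i$.
An isomorphism $A_\ell\to A$ sends all these preimages to a $w$-tuple in $A$, and we claim that the tuple determines the tower.
If $\xi_1,\dots,\xi_{i-1}$ are known, then the tuple determines the embedding $A_{i-1}\to A$, the image of $A_i$ in $A$, and the projection of this image onto $B_i$.
Hence it determines $\xi_i$.
\end{proof}

\section{From coverings to modules}\label{sec:linear}

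In this section we prove Theorem~\ref{thm:linear} in a slightly stronger form.

\begin{definition}\label{def:brick}
For a positive integer $k$, put $k'=h+(dh+1)k^3$.
A {\it $k$-block} is a cyclic module $B$ with $k\le\dim B\le k'$.
Let $R_k(a)$ be the number of isomorphism types of $a$-dimensional modules having a series whose factors are $k$-blocks.
\end{definition}

There are finitely many $k$-blocks up to isomorphism, and we fix representatives.

\begin{proposition}\label{prop:linear}
Let $\lambda\ge0$, and suppose that
\[\limsup_{k\to\infty}\ \limsup_{a\to\infty}\ a^{-2}\log R_k(a)\le\lambda.\]
Then $s_n(\Ga,K)\le p^{\lambda n^2+o(n^2)}$.
\end{proposition}

We first show that every covering group is built mostly from blocks and from abelian groups of small rank.

\begin{lemma}\label{lem:series}
Let $c\ge k'$, and let $N\in\calN$ with $N\le K^{(c)}$.
There is a series $K^{(c)}\ge N_0>N_1>\dots>N_s=N$ in $\calN$ such that
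\begin{enumerate}[{\rm(1)}]
\item $j(N_0)$ is bounded independently of $N$;
\item each $N_{i-1}/N_i$ is a $k$-block, with at most $j(N)/k^3$ exceptions;
\item each exceptional factor is abelian, of rank less than $k$ and of order at most $p^{k'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
All normal closures are taken in $\Ga/N$.
Suppose that every element of $K^{(c)}/N$ has normal closure of order less than $p^{k^3}$.
These closures are centralised by $K^{(c)}$, by Lemma~\ref{lem:depth}.
So $K^{(c)}/N$ is abelian of bounded exponent, hence of bounded order, and we take $N_0=N$.

Otherwise choose $u\in K^{(c)}/N$ whose normal closure $Y$ is minimal subject to $|Y|\ge p^{k^3}$.
Let $Y_1$ be the normal closure of $u^p$ and the commutators $[u,g]$, where $g$ runs over at most $dh$ generators of $K$.
Then $Y_1\le[Y,K]Y^p<Y$.
By minimality, each of the listed elements has normal closure of order less than $p^{k^3}$.
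Also $Y/Y_1$ is a cyclic $\FF_p[\Ga/K]$-module.
Thus $|Y|\le p^{k'}$.

By Lemma~\ref{lem:depth}, $Y$ is abelian, and we write it additively.
Each $p^iY/p^{i+1}Y$ is a cyclic module, generated by $p^iu$.
Let $i$ be the first index for which its dimension is less than $k$.
The earlier factors are $k$-blocks, and $p^iY$ has rank less than $k$.
We put these factors at the bottom of the series and continue with the preimage of $Y$ in place of $N$.
Each round has at most one exceptional factor and lowers $j(N)$ by at least $k^3$.
\end{proof}

The next lemma moves one factor from the group to a module.
For $N\in\calN$ and modules $A,B$, let $L_\xi$ be the image of $\Hom_\Ga(N,A_\xi)$ in $\Hom_\Ga(N,B)$, and put
\[\omega(A)=\sum_{\xi\in\Ext_\Ga(B,A)}|L_\xi|.\]

\begin{lemma}\label{lem:step}
Suppose that $N\le K^{(c)}$, where $c$ is at least the sum of the depths of $A$ and $B$.
\begin{enumerate}[{\rm(1)}]
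\item With $N'$ running over the members of $\calN$ such that $N'\le N$ and $N/N'\cong B$,
\[\sum_{N'}|\Hom_\Ga(N',A)|\le\omega(A)\,|\Hom_\Ga(N,A)|.\]
\item For every positive integer $t$,
\[\omega(A)^t\,|\Hom_\Ga(N,A)|\le\sum_{\zeta\in\Ext_\Ga(B^t,A)}|\Hom_\Ga(N,A_\zeta)|.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1). For each $N'$ fix an equivariant epimorphism $\varphi:N\to B$ with kernel $N'$.
For $\psi\in\Hom_\Ga(N',A)$, form the group
\[E_\psi=(A\times N)/\{(-\psi(u),u)\mid u\in N'\}.\]
Since $N$ centralises $A$, this is a central extension of $B$ by $A$ with a $\Ga$-action, and $u\in N$ acts on it as conjugation by the image of $u$.
Its depth is at most $c$, so $N$ acts trivially.
Hence $E_\psi$ is abelian.

Multiplication by $p$ on $E_\psi$ gives the element $\varphi(u)\mapsto\psi(u^p)$ of $\Hom_\Ga(B,A)$, which is additive in $\psi$.
So the $\psi$ for which $E_\psi$ is elementary abelian form a subgroup of index at most $|\Hom_\Ga(B,A)|$.
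For such $\psi$ we have $E_\psi\cong A_\xi$ for some $\xi$, and there is $\tilde\varphi\in\Hom_\Ga(N,A_\xi)$ which lifts $\varphi$ and extends $\psi$.
The distinct maps $\tilde\varphi+\theta\varphi$ with $\theta\in\Hom_\Ga(B,A)$ have the same two properties, and each of them determines $N'$ and $\psi$.
Therefore the sum in (1) is at most
\[\sum_\xi|\Hom_\Ga(N,A_\xi)|=\omega(A)\,|\Hom_\Ga(N,A)|.\]

(2). Write $\zeta=(\xi_1,\dots,\xi_t)$.
The preimage in $A_\zeta$ of the $i$-th summand of $B^t$ is $A_{\xi_i}$.
So the image of $\Hom_\Ga(N,A_\zeta)$ in $\Hom_\Ga(N,B)^t$ contains $L_{\xi_1}\times\dots\times L_{\xi_t}$, and the kernel is $\Hom_\Ga(N,A)$.
Now sum over $\zeta$.
\end{proof}

Part (1) cannot simply be iterated, because the depth of the module would grow with every step.
Part (2) allows us to use only modules with boundedly many, very wide, layers.

\vskip0.1in
\noindent{\bf Proof of Proposition~\ref{prop:linear}:}
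Let $\eps>0$, and put $\kappa=\lambda+2\eps$ and $L=3C_0/\eps$.
Choose $k$ so large that
\[\limsup_{a\to\infty}\frac{\log R_k(a)}{a^2}+\frac1k<\lambda+\eps
\quad\mbox{and}\quad \frac{C_0+(d+1)L}{k}<\eps.\]
Then choose $\eta>0$ with $\kappa\eta k'<\eps$, and an integer $c\ge k'(1+L/\eta)$.
Implied constants may depend on all of these, but not on $n$.

A subgroup $N$ with $j(N)=n$ is generated by $N\cap K^{(c)}$ and boundedly many further elements, and $j(N\cap K^{(c)})=n+O(1)$.
So only $p^{O(n)}$ such subgroups share the same intersection with $K^{(c)}$.
It is therefore enough to count the $N\le K^{(c)}$ with $j(N)=n$, for large $n$.

{\it The weight.}
Put $t=\lceil\eta n\rceil$.
Consider all towers, including the empty one, whose layers have the form $B^t$ with $B$ a $k$-block; the block may vary from layer to layer.
We denote a tower and its module by the same letter $A$, and its dimension by $a$.
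There are $p^{O(a)}$ sequences of layers of total dimension $a$, and each has at most $a/k$ generators in total.
Since $a=0$ or $a\ge t$, Lemma~\ref{lem:tower} shows that for large $n$ the number of towers of any dimension $a$ is at most $p^{(\lambda+\eps)a^2}$.

Let $\calT$ be the set of these towers with $a\le Ln$.
They have at most $L/\eta$ layers, so their depth is at most $c-k'$.
For $N\in\calN$ with $N\le K^{(c)}$ and $j=j(N)\le n$, define
\[W(N,A)=|\Hom_\Ga(N,A)|\,p^{-\kappa(j+a)^2},\qquad Z(N)=\sum_{A\in\calT}W(N,A).\]
The empty tower gives
\begin{equation}\label{eq:Zlow}
Z(N)\ge p^{-\kappa j^2}.
\end{equation}
By \eqref{eq:crude}, the towers of dimension $a$ have total weight at most
\[p^{-\kappa j^2}\,p^{C_0(j+1)a-\eps a^2}.\]
Thus $Z(N)=O(1)$ when $j=O(1)$.
For $a>Ln$ the second factor is at most $p^{-a}$, and so by \eqref{eq:Zlow},
\begin{equation}\label{eq:tail}
\sum_{\text{all towers }A}W(N,A)\le2Z(N).
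\end{equation}

{\it A block.}
Let $B$ be a $k$-block of dimension $b\le n-j$, and let $N'$ run over the subgroups with $N/N'\cong B$.
Put $\sigma(A)=\omega(A)\,p^{-2\kappa(j+a)b}$.
Lemma~\ref{lem:step}\,(1) gives
\[\sum_{N'}Z(N')\le\sum_{A\in\calT}W(N,A)\,\sigma(A).\]
Distinct pairs $(A,\zeta)$ with $\zeta\in\Ext_\Ga(B^t,A)$ are distinct towers, and
\[(j+a+tb)^2=(j+a)^2+2(j+a)tb+t^2b^2.\]
Hence Lemma~\ref{lem:step}\,(2) and \eqref{eq:tail} give
\[\sum_{A\in\calT}W(N,A)\,\sigma(A)^t\le p^{\kappa t^2b^2}\sum_{A,\zeta}W(N,A_\zeta)\le2p^{\kappa t^2b^2}Z(N).\]
By H\"older's inequality,
\begin{equation}\label{eq:block}
\sum_{N'}Z(N')\le Z(N)^{1-1/t}\big(2p^{\kappa t^2b^2}Z(N)\big)^{1/t}\le2p^{\kappa tk'b}Z(N).
\end{equation}

{\it An exceptional factor.}
Let $Y$ be as in Lemma~\ref{lem:series}\,(3).
It is centralised by $K^{(c)}$.
By Lemma~\ref{lem:crude}\,(2), the number of $N'$ with $N/N'\cong Y$ is at most $|\Hom_\Ga(N,Y)|\le p^{C_0kn+O(1)}$.
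For each of them, $Z(N')\le p^{(d+1)k^2Ln}Z(N)$ by Lemma~\ref{lem:crude}\,(1).
So, for large $n$,
\begin{equation}\label{eq:thin}
\sum_{N'}Z(N')\le p^{\eps k^3n}Z(N).
\end{equation}

{\it The count.}
In Lemma~\ref{lem:series} there are $O(1)$ possibilities for $N_0$, and $p^{O(n)}$ possibilities for the sequence of isomorphism types of the factors.
Fix these, and apply \eqref{eq:block} or \eqref{eq:thin} at each step.
The blocks have total dimension at most $n$, and there are at most $n/k^3$ exceptional factors.
Since $Z(N_0)=O(1)$, the sum of $Z(N)$ over all $N\le K^{(c)}$ with $j(N)=n$ is at most $p^{2\eps n^2+O(n)}$.
By \eqref{eq:Zlow}, the number of such $N$ is at most $p^{(\lambda+4\eps)n^2+O(n)}$.
\qed

\vskip0.1in
\noindent{\bf Proof of Theorem~\ref{thm:linear}:}
For $k_1\ge k$, every module counted by $R_{k_1}(a)$ has at most $a/k$ generators.
So Proposition~\ref{prop:linear} applies.
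\qed

\section{Modules for Fuchsian groups}\label{sec:modules}

Let $\Ga$ be as in \eqref{eq:pres}, with $\mu=\mu(\Ga)$ and $C_j=\langle x_j\rangle$.
Implied constants in this section depend only on $\Ga$.

\subsection{Cyclic groups}\

Let $C$ be cyclic of order $m$.
The indecomposable $\FF_pC$-modules are the modules $\FF_p[T]/(f^i)$, where $f$ is monic irreducible and $f^i$ divides $T^m-1$.
Summing over these pairs $(f,i)$, we have $\sum\deg f=m$.
For an $\FF_pC$-module $X$, let $X_{f,i}$ be the number of its summands $\FF_p[T]/(f^l)$ with $l\ge i$.
Then
\[\dim X=\sum\deg f\cdot X_{f,i},\qquad [X,Y]_C:=\dim\Hom_C(X,Y)=\sum\deg f\cdot X_{f,i}Y_{f,i}.\]
In particular,
\begin{equation}\label{eq:variance}
[X,X]_C-\frac{(\dim X)^2}{m}=\sum\deg f\cdot\Big(X_{f,i}-\frac{\dim X}m\Big)^2\ge0.
\end{equation}

\begin{lemma}\label{lem:cyclic}
The number of classes in $\Ext_C(B,A)$ with middle term isomorphic to $X$ is at most
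\[p^{\frac12([A\oplus B,A\oplus B]_C-[X,X]_C)+O(\dim X)},\]
where the implied constant depends only on $m$.
\end{lemma}
\begin{proof}
Let $\Phi(X)$ be the number of composition series of $X$.
Passing to a maximal submodule lowers exactly one $X_{f,i}$ by one.
With $Q=p^{\deg f}$, the number of maximal submodules doing so is $(Q^{X_{f,i}}-Q^{X_{f,i+1}})/(Q-1)$; see \cite[Chapter II]{Macdonald}.
If it is nonzero, this number lies between $Q^{X_{f,i}-1}$ and $Q^{X_{f,i}}$.
There are at most $m^{\dim X}$ orders in which all the $X_{f,i}$ can be lowered to zero.
Hence
\[\log\Phi(X)=\tfrac12[X,X]_C+O(\dim X).\]

Let $H$ be the number of submodules of $X$ isomorphic to $A$ with quotient isomorphic to $B$.
Then $H\,\Phi(A)\Phi(B)\le\Phi(X)$.
The group $\Aut X$ acts on the exact sequences $0\to A\to X\to B\to0$ with stabilisers isomorphic to $\Hom_C(B,A)$.
So the required number is
\[H\,|\Aut A|\,|\Aut B|\,|\Hom_C(B,A)|\,/\,|\Aut X|,\]
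which is Riedtmann's formula \cite{Riedtmann}.
Modulo its radical, $\End X$ is a product of at most $m$ matrix algebras, so $|\Aut X|\ge4^{-m}|\End X|$.
Substituting these estimates gives the lemma.
\end{proof}

\subsection{Extensions of \texorpdfstring{$\Ga$}{Gamma}-modules}\

Define a symmetric form, additive on direct sums, by
\[e(A,B)=(2\gamma-2+r)\dim A\dim B-\sum_{j=1}^r[A,B]_{C_j}.\]
By \eqref{eq:variance}, there is a real number $\nu(A)\ge0$ such that
\begin{equation}\label{eq:nu}
e(A,A)=\mu(\dim A)^2-\nu(A)^2.
\end{equation}
The following is Weil's formula \cite{Weil}.
We include the proof, since it is needed in every characteristic.

\begin{lemma}\label{lem:Weil}
The kernel of the restriction map $\Ext_\Ga(B,A)\to\bigoplus_j\Ext_{C_j}(B,A)$ has dimension
\[e(A,B)+\dim\Hom_\Ga(A,B)+\dim\Hom_\Ga(B,A).\]
In particular, $e(B,B)\ge-2\dim\End_\Ga(B)$.
\end{lemma}
\begin{proof}
Let $M=\Hom_{\FF_p}(B,A)$.
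The cocycles $\Ga\to M$ which are coboundaries on each $C_j$ form the kernel of the linear map
\[\bigoplus_j(x_j-1)M\oplus M^{2\gamma}\longrightarrow M\]
obtained by evaluating on the long relator.
We claim that a functional $\theta$ on $M$ vanishes on the image exactly when it is $\Ga$-invariant.
Invariant functionals clearly vanish on it.
Conversely, vanishing on the spaces $x_1\cdots x_{j-1}(x_j-1)M$ shows successively that $\theta$ is fixed by $x_1,\dots,x_r$.
The next factor $[y,z]=yzy^{-1}z^{-1}$ gives $\theta(1-yzy^{-1})=\theta(y-[y,z])=0$.
So $\theta$ is fixed by $yzy^{-1}$ and $yz$, hence by $y$ and $z$, and we continue in this way.

Thus the image has codimension $\dim\Hom_\Ga(A,B)$.
The coboundaries have dimension $\dim M-\dim\Hom_\Ga(B,A)$, and $\dim(x_j-1)M=\dim M-[A,B]_{C_j}$.
The formula follows.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\dim A+\dim B\le a$.
Suppose that $B$ has at most two generators and that $A$ has at most $2a/k$.
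For each integer $z$, the number of $\xi\in\Ext_\Ga(B,A)$ with $e(A_\xi,A_\xi)=z$ is at most
\[p^{\frac12(z-e(A,A))+2a\dim B/k+O(a)}.\]
\end{lemma}
\begin{proof}
There are $p^{O(a)}$ possibilities for the restrictions of $A_\xi$ to $C_1,\dots,C_r$ up to isomorphism, and we fix one giving the value $z$.
By Lemma~\ref{lem:cyclic}, the image of $\xi$ in $\bigoplus_j\Ext_{C_j}(B,A)$ can then be chosen in at most
\[p^{\frac12(z-e(A\oplus B,A\oplus B))+O(a)}\]
ways.
Multiplying by the order of the kernel in Lemma~\ref{lem:Weil}, we obtain the exponent
\[\tfrac12\big(z-e(A,A)-e(B,B)\big)+\dim\Hom_\Ga(A,B)+\dim\Hom_\Ga(B,A)+O(a).\]
Here $-\frac12e(B,B)\le\dim\End_\Ga(B)\le2a$, while $\dim\Hom_\Ga(B,A)\le2a$ and $\dim\Hom_\Ga(A,B)\le2a\dim B/k$.
\end{proof}

Fix layers $B_1,\dots,B_\ell$ of total dimension at most $a$, each with at most two generators and of dimension at least $k$.
Then $\ell\le a/k$, and each $e(A_i,A_i)$ takes $O(a^2)$ values.
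The exponents in Lemma~\ref{lem:ext} telescope.
By \eqref{eq:nu}, the number of towers with these layers and with $\nu(A_\ell)=\nu$ is therefore at most
\begin{equation}\label{eq:towers}
p^{\frac\mu2(\dim A_\ell)^2-\frac12\nu^2+O(a^2/k)}.
\end{equation}

\begin{proposition}\label{prop:upper}
We have $s_n(\Ga,K)\le p^{\mu n^2/2+o(n^2)}$.
\end{proposition}
\begin{proof}
For fixed $k$, the number of sequences of $k$-blocks of total dimension $a$ is at most exponential in $a$.
So \eqref{eq:towers} gives $\limsup_aa^{-2}\log R_k(a)\le\mu/2+O(1/k)$, and we apply Proposition~\ref{prop:linear}.
\end{proof}

\section{Constructing smooth coverings}\label{sec:construct}

In this section $\Ga$ is a cocompact discrete group of isometries of the hyperbolic plane, possibly with orientation-reversing elements.
We assume that $K$ is torsion-free and orientation-preserving.
So $K$ is the fundamental group of a closed orientable surface, whose Euler characteristic we write as $-\mu h$.
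For a Fuchsian group, $\mu=\mu(\Ga)$.

\begin{construction}\label{cons}
Let $q,l$ be positive integers, and let $\Lambda=\FF_p[T]/((T-1)^l)$.
Let $E$ be the finite $p$-group of block matrices
\[\begin{pmatrix}I_q&u&z\\0&T^i&v\\0&0&I_q\end{pmatrix},\]
where $i\in\ZZ$, and $u$, $v$, $z$ are a column, a row and a square matrix over $\Lambda$.
Let $U$ be the subgroup given by $T^i=1$, and let $Z\le U$ be given by $u=0$ and $v=0$.
\end{construction}

Matrix multiplication shows the following.
\begin{enumerate}[(a)]
\item $Z$ is elementary abelian and central in $E$, and $|E/Z|\le pl\cdot p^{2ql}$.
\item $U/Z\cong\Lambda^q\oplus\Lambda^q$, and an element with middle entry $T^i$ acts on the two summands as $T^{-i}$ and $T^i$.
\item Elements of $U$ lying over $(u,0)$ and $(0,v)$ have commutator $\pm uv\in Z$.
\item $E$ is generated by ${\rm diag}(I_q,T,I_q)$ and $2q$ elements of $U$.
\end{enumerate}

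The point of the next lemma is that the constant $17/\mu$ depends on neither $K$ nor $c$.

\begin{lemma}\label{lem:free}
Let $K_1=K^{(c)}$ with $c\ge2$.
For all large $w$, there is $N\in\calN$ with $j(N)\le17w/\mu$ which maps equivariantly onto the free module $\FF_p[\Ga/K_1]^w$.
\end{lemma}
\begin{proof}
Put $h_1=|\Ga:K_1|$.
Then $K_1$ is a surface group of genus $1+\mu h_1/2$, and $\Ga/K_1$ acts faithfully on $H^1(K_1,\QQ)$; see \cite[Chapter 6]{FM}.
No element acts as $-1$.
Indeed, such an element would be central in $\Ga/K_1$, and it would act as $-1$ on the subspace $H^1(K,\QQ)$, hence on the quotient $K/[K,K]K^{p^2}$ of $K/K_1$.
So there is an epimorphism $\theta:K_1\to\ZZ$ which is not an eigenvector of any nontrivial element of $\Ga/K_1$.

Let $S$ be a set of representatives of the nontrivial cosets of $K_1$.
For each $s\in S$, choose $g_s\in K_1$ with
\[\theta(s^{-1}g_ss)=0\quad\mbox{and}\quad\theta(g_s)\ne0.\]
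The automorphisms of $K_1$ induce the full integral symplectic group, which is transitive on primitive vectors.
So there is an epimorphism from $K_1$ onto a free group of rank $1+\mu h_1/2$ under which $\theta$ is the exponent sum of the first generator.
Put $q=\lfloor\mu h_1/4\rfloor\ge\mu h_1/8$.
By (d), for every $l$ there is an epimorphism $\pi:K_1\to E$ such that $\pi(g)$ has middle entry $T^{\theta(g)}$.

Write $\pi_s(g)=\pi(s^{-1}gs)$, and let $J=\bigcap_{s\in S}\ker\pi_s$.
Since $\pi_s(g_s)\in U$, and $U$ is normal of class two, we have $[g,g_s,g_s,g_s]\in\ker\pi_s$ for all $g\in K_1$.
Start with any $g\in\pi^{-1}(U)$, and take these triple commutators for all $s\in S$ in turn.
The result lies in $J$.
By (b), the effect on $U/Z$ is to multiply each summand by a product of factors $T^{\pm\theta(g_s)}-1$.
This product is a unit times $(T-1)^C$, where $C$ does not depend on $l$.
By (c), it follows that $\pi(J)$ contains
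\[Z_0=(T-1)^{2C}Z,\qquad\mbox{where }\dim Z_0=q^2(l-2C)\mbox{ for }l\ge2C.\]

Let $N$ be the core in $\Ga$ of $\pi^{-1}(Z)$.
Send $g\in N$ to the function $sK_1\mapsto\pi(s^{-1}gs)$ on $\Ga/K_1$.
As $Z$ is central, this is an equivariant homomorphism from $N$ to the module of functions $\Ga/K_1\to Z$.
Its image contains the functions supported at the identity with values in $Z_0$.
Hence it contains a free $\FF_p[\Ga/K_1]$-module of rank $\dim Z_0$.
Free modules for a finite group algebra are injective, so this submodule is a direct summand of the image.
Finally take $l=\lceil w/q^2\rceil+2C$.
By (a),
\[j(N)\le j(K_1)+h_1(2ql+\log pl)\le16w/\mu+o(w).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:lower}
We have $s_n(\Ga,K)\ge p^{\mu n^2/2-o(n^2)}$.
\end{proposition}
\begin{proof}
Replacing $K$ by some $K^{(i)}$ discards subgroups and shifts $n$ by a constant.
So we may take $h$ as large as we wish.
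Apply Lemma~\ref{lem:free} with $c=h$ and $w=\lceil2n/h\rceil$.
For large $n$ it gives $N$ with $j=j(N)\le35n/(\mu h)$.
Put $m=\lfloor(n-j)/h^2\rfloor$ and $a=h^2m$.

Let $F=\FF_p[\Ga/K]$.
By Shapiro's lemma and the Euler characteristic of $K$, every module $A$ satisfies
\[\dim\Ext_\Ga(F,A)=\dim H^1(K,A)\ge\mu h\dim A.\]
So there are at least
\[p^{\mu h^2m^2\binom h2}=p^{\frac\mu2(1-\frac1h)a^2}\]
towers with $h$ layers equal to $F^m$.
The layers have $hm=a/h$ generators in total.
By Lemma~\ref{lem:tower}, the towers yield at least $p^{(\frac\mu2(1-\frac1h)-\frac1h)a^2}$ non-isomorphic modules.

To each of these add a trivial summand of dimension $n-j-a<h^2$.
The resulting modules are still non-isomorphic, have at most $w$ generators, and are centralised by $K^{(h)}$.
So each is isomorphic to $N/N'$ for some $N'\in\calN$ with $j(N')=n$, and these subgroups $N'$ are distinct.
Since $a\ge(1-35/(\mu h))n-h^2$ and $h$ is arbitrarily large, the proposition follows.
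\end{proof}

Theorem~\ref{thm:Fuchsian} is the combination of Propositions~\ref{prop:upper} and~\ref{prop:lower}.
We now return to dessins.

\vskip0.1in
\noindent{\bf Proof of Theorem~\ref{thm:dessins}:}
Let $\Ga$ be the triangle group of type $(m_1,m_2,m_3)$, so that $\mu(\Ga)=\mu$.
Regular dessins of this type correspond bijectively to the torsion-free normal subgroups of finite index in $\Ga$; see \cite{JW}.
If $K$ corresponds to $\calD$, then the number in (i) is $s_n(\Ga,K)$, and Theorem~\ref{thm:Fuchsian} applies.

The family (ii) contains the family (i).
Conversely, a dessin in (ii) corresponds to a subgroup $N$ of index $hp^n$, where $h=|\Ga:K|$.
A Sylow $p$-subgroup of $\Ga/N$ has index at most $h$, so its core $K'/N$ has index at most $h!$.
There are finitely many such subgroups $K'$, and $\log|K':N|=n+O(1)$.
The upper bound in Theorem~\ref{thm:Fuchsian}, applied to each $K'$, completes the proof.
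\qed

\vskip0.1in
\noindent{\bf Proof of Corollary~\ref{cor:nilpotent}:}
The lower bound is Theorem~\ref{thm:dessins} with $p=2$.
The number of coverings with a nilpotent group of order $\prod_pp^{n_p}\le X$ is the product over $p$ of the numbers $s_{n_p}(\Ga,K)$.
Put $l_p=n_p\log_2p$, and let $\eps>0$.
By \eqref{eq:uniform}, the factor at $p$ is at most $2^{(C_0+h)l_p^2/\log_2p}$, which is at most $2^{\mu l_p^2/2}$ for all but finitely many $p$.
For each remaining prime, Theorem~\ref{thm:Fuchsian} bounds it by a constant times $2^{(\mu/2+\eps)l_p^2}$.
As $\sum_pl_p^2\le(\log_2X)^2$ and there are at most $X$ possible orders, the result follows.
\qed

\section{Reflexible dessins}\label{sec:chiral}

Let $p$ be odd, and let $\Ga$ be the triangle group of type $(m_1,m_2,m_3)$.
It has index two in the group $\Ga^*$ generated by the reflections $\rho_1,\rho_2,\rho_3$ in the sides of a hyperbolic triangle.
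A regular dessin of this type is reflexible exactly when its subgroup of $\Ga$ is normal in $\Ga^*$.
The stabilisers of the corners are dihedral groups $D_j$ with $D_j\cap\Ga=C_j$.

For $\FF_p\Ga^*$-modules, $e$ and $\nu$ refer to the restrictions to $\Ga$.
Let $\tau(A)$ be the sum over $j$ of the codimensions of maximal projective summands of $A|_{C_j}$.
Implied constants in this section depend only on the type.

\begin{lemma}\label{lem:half}
For finite $\FF_p\Ga^*$-modules $A$ and $B$,
\[\dim\Ext_{\Ga^*}(B,A)\le\tfrac12e(A,B)+\dim\Hom_\Ga(A,B)+\dim\Hom_\Ga(B,A)+O(\tau(A)\dim B).\]
Moreover, $\tau(A)=O(\nu(A))$ and $e(A,B)\le(\mu\dim A+3\nu(A))\dim B$.
\end{lemma}
\begin{proof}
Let $M=\Hom_{\FF_p}(B,A)$.
The spectral sequence for the action of $\Ga^*$ on the tessellated plane \cite[Chapter VII]{Brown} bounds $\dim H^1(\Ga^*,M)$ by $\sum_j\dim H^1(D_j,M)$ plus the dimension of the middle cohomology of
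\[\bigoplus_jM^{D_j}\longrightarrow\bigoplus_iM^{\rho_i}\longrightarrow M.\]
The kernel on the left is $M^{\Ga^*}\le\Hom_\Ga(B,A)$.
A functional vanishing on all $M^{\rho_i}$ is negated by each $\rho_i$, so the cokernel on the right has dimension at most $\dim\Hom_\Ga(A,B)$.

Since $p$ is odd, an indecomposable $\FF_pD_j$-module restricts to a sum of conjugate indecomposable $\FF_pC_j$-modules, and it is projective if they are.
Hence $M|_{D_j}$ has a projective summand of codimension at most $\tau(A)\dim B$.
In particular, $\dim H^1(D_j,M)=O(\tau(A)\dim B)$.

A projective module $P$ for $D_j=\langle\rho,\rho'\rangle$ lifts to characteristic zero without changing the dimensions of fixed spaces.
Averaging its character over $D_j$ gives
\[\dim P^{D_j}=\tfrac12\big(\dim P^{C_j}+\dim P^\rho+\dim P^{\rho'}-\dim P\big).\]
Each $\rho_i$ occurs at two corners.
So, up to an error $O(\tau(A)\dim B)$,
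\[\sum_i\dim M^{\rho_i}-\sum_j\dim M^{D_j}-\dim M=\tfrac12\Big(\dim M-\sum_j\dim M^{C_j}\Big)=\tfrac12e(A,B).\]
This proves the first assertion.

By \eqref{eq:variance}, all the numbers $A_{f,i}$ for $C_j$ are at least $(\dim A)/m_j-\nu(A)$.
So $A|_{C_j}$ has a free summand of at least this rank, and the other two assertions follow.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:chiral}:}
If $N\lhd\Ga^*$, then the subgroup $K'$ in the proof of Theorem~\ref{thm:dessins} is also normal in $\Ga^*$.
So for the upper bounds it suffices to estimate $s_n(\Ga^*,K')$ for a fixed $K'$.
By Proposition~\ref{prop:linear}, we need only count the $\Ga^*$-towers whose layers are a fixed sequence of $k$-blocks $B_1,\dots,B_\ell$ of total dimension $a$.
Each $B_i$ has at most two generators over $\Ga$.
Hence the two $\Hom$ terms in Lemma~\ref{lem:half}, summed over all layers, contribute $O(a^2/k)$.

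(1). Fix $0<\eps<1$, and choose $i$ such that $b=a-\dim A_i$ is within $k'$ of $\eps a$.
As $p$ is odd, $\Ext_{\Ga^*}$ embeds in $\Ext_\Ga$.
So Lemma~\ref{lem:ext}, and with it \eqref{eq:towers}, applies to $\Ga^*$-towers.
The number of choices for $\xi_1,\dots,\xi_i$ with $\nu(A_i)=\nu$ is thus at most
\[p^{\frac\mu2(a-b)^2-\frac12\nu^2+O(a^2/k)}.\]
For $l>i$, since $\Ga^*$ has three generators and $\dim A_{l-1}/A_i\le b$, we have
\[\dim\Ext_{\Ga^*}(B_l,A_{l-1})\le\dim\Ext_{\Ga^*}(B_l,A_i)+3b\dim B_l.\]
By Lemma~\ref{lem:half}, the number of choices for $\xi_{i+1},\dots,\xi_\ell$ is therefore at most
\[p^{\frac\mu2ab+Cb\nu+3b^2+O(a^2/k)},\]
where $C$ depends only on the type.
Now $Cb\nu-\frac12\nu^2\le\frac12C^2b^2$, and $\nu$ takes $O(a^2)$ values.
So for large $a$ the number of towers is at most
\[p^{\frac\mu2a^2-\frac\mu2ab+C'b^2+O(a^2/k)},\qquad C'=\tfrac12C^2+4.\]
Take $\eps=\mu/(4C')$.
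Then Proposition~\ref{prop:linear} applies with $\lambda=\mu/2-\mu^2/(16C')$.
Comparing with Theorem~\ref{thm:dessins}, we obtain (1) with $\delta=\mu^2/(17C')$.

(2). If $p\nmid m_1m_2m_3$, then $\tau$ vanishes and $e$ is additive on exact sequences.
By Lemma~\ref{lem:half}, the logarithm of the number of towers is at most
\[\tfrac12\sum_ie(A_{i-1},B_i)+O(a^2/k)=\tfrac14e(A_\ell,A_\ell)-\tfrac14\sum_ie(B_i,B_i)+O(a^2/k).\]
By \eqref{eq:nu} and Lemma~\ref{lem:Weil}, this is at most $\mu a^2/4+O(a^2/k)$, and Proposition~\ref{prop:linear} gives the upper bound.
Since $\calD$ is reflexible, its subgroup $K$ is normal in $\Ga^*$.
Proposition~\ref{prop:lower}, applied to $\Ga^*$ with $\mu/2$ in place of $\mu$, gives the lower bound.
\qed

\end{document}
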